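\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\title{Drainage networks in correlated Gaussian landscapes:\\ the Brownian web and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scheidegger's drainage network is the planar directed forest in which every vertex sends an arrow up-left or up-right. We bias these arrows by a stationary Gaussian field satisfying a spectrum condition, for instance a discrete fractional Gaussian field. The bias may be as strong as uniform ellipticity allows. We show that the diffusively scaled network converges to the Brownian web if and only if the correlations are summable along the direction of the flow. When they decay like $|z|^{-a}$ with $a<1$, a single path converges to a fractional Brownian motion, its neighbours converge to the coalescing Kraichnan flow, and Hack's exponent is $(1+a)/(2+a)$ instead of $2/3$. See Theorems \ref{th:BW}, \ref{th:K} and \ref{th:Hack}.
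\end{abstract}

\section{Introduction and results}

\subsection{Drainage networks and the range of the Brownian web}

The paths of Scheidegger's network \cite{S67} are coalescing simple random walks, and their scaling limit is the Brownian web (BW) \cite{A79,FINR04}. The same limit has been obtained for many forests with dependent paths. Examples are Poisson trees \cite{FFW05}, the directed spanning forest (DSF) of Baccelli and Bordenave \cite{BB07}, treated by Coupier, Saha, Sarkar and Tran \cite{CSST21}, and its variants for other norms \cite{PS25,G25} and for perturbed lattices \cite{GS20}. See \cite{SSS17} for a survey and \cite{CLPZ26} for a recent invariance principle covering aggregation models.

In these forests the input is independent and the dependence is created by the construction rule. The proofs look for renewal or Markov times. This leaves two questions open. How much dependence can the BW bear? What replaces it beyond that point? The second one matters for the original application, since the BW predicts the value $2/3$ for Hack's exponent \cite{RSS16}, while real basins give values close to $0.6$ \cite{H57,DR00}. We answer both questions for a class of Gaussian landscapes.

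Let $\xi$ be a centered stationary Gaussian field on $\Z^2$ with covariance
\begin{equation}\label{cov}
C(x,t)=\int e^{ipx-\gamma|t|}\,m(dp,d\gamma).
\end{equation}
Here $m$ is a nonzero finite measure on $(\R/2\pi\Z)\times(0,\infty)$, invariant under $p\mapsto-p$. We assume throughout the \emph{spectrum condition}
\begin{equation}\label{cone}
\sinh(\gamma/2)\ \ge\ |\sin(p/2)|\qquad m\text{-a.e.}
\end{equation}
It says that a mode of wavelength $L$ does not live much longer than $L$. It is the lattice form of the inequality ``energy $\ge$ momentum'' for isotropic reflection positive fields \cite{GJ87}. Let us give two examples, in both of which $C(z)\sim c|z|^{-a}$.
\begin{itemize}
\item The \emph{discrete fractional Gaussian field}, with covariance $(-\Delta)^{a/2-1}$, $0<a<2$. This operator is a positive mixture of the $(u-\Delta)^{-1}$, $u>0$, whose modes satisfy $4\sinh^2(\gamma/2)=u+4\sin^2(p/2)$.
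\item $C(x,t)=(x^2+(1+|t|)^2)^{-a/2}$, $a>0$. Before $p$ is reduced modulo $2\pi$, $m$ has a density proportional to $(\gamma^2-p^2)^{a/2-1}e^{-\gamma}\ind_{\gamma>|p|}$.
\end{itemize}

Let $F:\R\to\R$ be odd and $C^3$, with bounded derivatives, $F'>0$ and
$$\kappa:=\sup|F|<1 .$$
Given $\xi$, each vertex $(x,t)$ with $x+t$ even independently sends an arrow to $(x\pm1,t+1)$ with probability $\frac12(1\pm F(\xi(x,t)))$. Following the arrows from a vertex gives a \emph{path}. Paths do not cross, and they coalesce when they meet. We write $X$ for the path from $(0,0)$ and $\P$ for the joint law of the field and the arrows.

If the arrow at $(x,t)$ is $e\in\{\pm1\}$, we draw a dual arrow from $(x,t+1)$ to $(x-e,t)$. Dual paths do not cross primal ones. Since $F$ is odd and $C$ is even in $t$, the dual network, read downward, has the law of the primal one.

\subsection{The Brownian web and the Kraichnan flow}

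The BW $\mathcal W$ is the closure of a system of coalescing Brownian motions started from a countable dense subset of $\R^2$. It is a random element of the space $(\mathcal H,d_{\mathcal H})$ of compact sets of paths defined in \cite{FINR04}. We will use the following form of \cite[Theorem 6.6]{SSS17}.

\begin{theorem}[\cite{SSS17}]\label{th:crit}
Let $\mathcal X_n$ be random compact sets of non-crossing paths. Assume that the paths started near any finite set of points converge to coalescing Brownian motions. Assume that there are families of backward paths which do not cross $\mathcal X_n$ and whose starting points become dense. Assume finally that, in every joint subsequential limit, no forward path enters from outside the wedge between two backward paths with rational starting points. Then $\mathcal X_n$ converges in distribution to $\mathcal W$.
\end{theorem}

Our second limit object is a one-dimensional Kraichnan flow \cite{GV00,LR04}, of the coalescing type first studied by Harris \cite{H84}. Let $a\in(0,1]$ and $(y_j,s_j)\in\R\times\R_+$ for $1\le j\le d$. The \emph{Kraichnan system of index $a$} is the family of continuous local martingales $(Y^j_t)_{t\ge s_j}$, with $Y^j_{s_j}=y_j$ and $Y^0\equiv0$, which stay together once they meet and satisfy
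\begin{equation}\label{kr}
d\langle Y^i-Y^j\rangle_t=|Y^i_t-Y^j_t|^{1-a}\,\ind_{\{Y^i_t\ne Y^j_t\}}\,dt,\qquad 0\le i,j\le d .
\end{equation}
By polarization, (\ref{kr}) determines the diffusion matrix. This matrix is smooth and positive definite while the points are distinct, and it grows at most linearly. So the law is unique up to the first collision, and then for all times by induction. For $a=1$ it is a system of coalescing Brownian motions with variance $1/2$, seen from one of them.

\subsection{Our convergence theorems and the key ideas of the proof}

The theorems involve a \emph{mobility} $\mu\in(0,\infty)$, defined in Lemma \ref{lem:mob}. It depends only on $m$ and $F$.

\begin{theorem}\label{th:BW}
Assume that $C(x,0)\to0$ as $x\to\infty$.
\begin{itemize}
\item[$(i)$] If $\sum_tC(0,t)<\infty$, there is $\sigma>0$ such that the closure of the set of all paths, with space scaled by $\sigma\sqrt n$ and time by $n$, converges in distribution to $\mathcal W$ in $(\mathcal H,d_{\mathcal H})$.
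\item[$(ii)$] If $\sum_tC(0,t)=\infty$, set $v_n=\mathrm{Var}\sum_{t<n}\xi(0,t)$. Then $v_n/n\to\infty$ and $X_n/\sqrt{v_n}$ converges in distribution to $N(0,\mu^2)$. In particular there is no diffusive limit.
\end{itemize}
\end{theorem}

To describe what happens in case $(ii)$, we assume that for some $c_*>0$ and $a\in(0,1]$,
\begin{equation}\label{LR}
C(x,t)\sim c_*(x^2+t^2)^{-a/2}\qquad\text{as }x^2+t^2\to\infty .
\end{equation}
Set $c_a=2c_*\int_\R\big(|s|^{-a}-(1+s^2)^{-a/2}\big)ds$ for $a<1$, and
$$r_n=(\mu^2c_an)^{1/(1+a)}\ \text{ if }a<1,\qquad r_n=(2c_*\mu^2n\log n)^{1/2}\ \text{ if }a=1 .$$

\begin{theorem}\label{th:K}
Assume (\ref{LR}). The following limits hold in distribution, locally uniformly in time.
\begin{itemize}
\item[$(i)$] If $a<1$, then $X_{nt}/(\mu\sqrt{v_n})$ converges to the fractional Brownian motion of index $1-a/2$.
\item[$(ii)$] Let $X^j$ be the path started at time $\lfloor ns_j\rfloor$ from a vertex nearest to $X_{\lfloor ns_j\rfloor}+y_jr_n$. Then $\big((X^j_{nt}-X_{nt})/r_n\big)_{1\le j\le d}$ converges to the Kraichnan system of index $a$.
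\end{itemize}
\end{theorem}

Thus for $a<1$ there are two transversal scales. Paths wander together over distances $n^{1-a/2}$, and they coalesce over the much shorter distance $n^{1/(1+a)}$. The threshold $a=1$ is the one suggested by the Weinrib--Halperin heuristic \cite{WH83}.

To our knowledge these statements are new even for one path, which is a random walk in a dynamic random environment. The invariance principles we know of in that field ask for a spectral gap \cite{ABF18}, a uniform coupling estimate \cite{RV13} or weak disorder \cite{BK09}. Under polynomial decoupling, \cite{BHT20} gives a law of large numbers. Fractional Brownian motion and Kraichnan's model have been derived for tracers in Gaussian flows \cite{FK00,F04}, in limits where the velocity field is weakened or sped up. Here the model is fixed.

The proof combines three ideas. First, (\ref{cone}) implies that the operator ``solve the Poisson equation, then take a spatial gradient'' has norm at most $1$ in $L^2$. The drift of a nearest-neighbour path is at most $\kappa<1$. So the expansion of the resolvent in powers of the drift converges for every uniformly elliptic rule. Such $L^2$ expansions are used in \cite{ABF18}; the spectrum condition takes the place of their spectral gap.

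Second, the bound survives Malliavin differentiation. It follows that the harmonic coordinate is linear in the field, up to a remainder that behaves like a quadratic functional. For $a<1$ this remainder moves a path by about $n^{\max(1-a,1/2)}$, which is less than $r_n$. Hence the motion of several paths can be read from estimates on one path.

Third, non-crossing makes the harmonic coordinate monotone. Uniform bounds then reduce to bounds along vertical lines, where the environment is reversible and the tools of Kipnis--Varadhan \cite{KV86} and Lyons--Zheng \cite{LZ88} apply.

We stress the limits of the method. It uses the Gaussian structure, (\ref{cone}) and $\kappa<1$, and it does not cover the DSF of a correlated point process. Theorem \ref{th:K} concerns finitely many paths; we do not claim convergence in $(\mathcal H,d_{\mathcal H})$ there.

\subsection{Application: Hack's law}

The \emph{catchment} of width $r$ is the set of vertices whose path goes through $[0,r]\times\{0\}$. Let $\mathsf L_r$ be its vertical length and $\mathsf A_r$ its number of vertices. Let $Z^*$ solve $dZ^*=(Z^*)^{(1-a)/2}dB$, $Z^*_0=1$, up to the time $T^*$ at which it hits $0$.

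\begin{theorem}\label{th:Hack}
Assume (\ref{LR}) with $a<1$. As $r\to\infty$,
$$\mu^2c_a\Big(\frac{\mathsf L_r}{r^{1+a}},\frac{\mathsf A_r}{r^{2+a}}\Big)\ \longrightarrow\ \Big(T^*,\ \frac12\int_0^{T^*}Z^*_t\,dt\Big)\quad\text{in distribution.}$$
In particular $\log\mathsf L_r/\log\mathsf A_r\to(1+a)/(2+a)$ in probability.
\end{theorem}

The process $4(Z^*)^{1+a}/(1+a)^2$ is a squared Bessel process of dimension $2a/(1+a)$. So $2/((1+a)^2T^*)$ has the Gamma law of parameter $1/(1+a)$. As $a$ varies, Hack's exponent takes every value in $(1/2,2/3)$.

\subsection{Organization of the paper}

Section \ref{sec:env} studies the environment seen from a path, and Section \ref{sec:harm} the harmonic coordinates. Theorem \ref{th:BW}$(i)$ is proved in Section \ref{sec:BW}. Section \ref{sec:LR} contains the proofs of Theorems \ref{th:BW}$(ii)$ and \ref{th:K}. Coalescence times and Hack's law are treated in Section \ref{sec:coal}.

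The letters $C$ (without arguments) and $c$ denote positive constants that may change from line to line. They depend on $m$, on $F$ and on a fixed time horizon $H\ge1$. We write $\lesssim$ for an inequality up to such a constant.

\section{The environment seen from a path}\label{sec:env}

\subsection{A Markov representation of the field}

Write $\theta=(p,\gamma)$. Let $\mathfrak h$ be the real Hilbert space of the $h\in L^2(m)$ such that $h(-p,\gamma)=\overline{h(p,\gamma)}$. Let $(w_t)$ be independent isonormal processes on $\mathfrak h$, and let $(\omega_t)$ be the stationary sequence of isonormal processes solving
\begin{equation}\label{OU}
\omega_{t+1}(h)=\omega_t(e^{-\gamma}h)+w_{t+1}\big(\sqrt{1-e^{-2\gamma}}\,h\big).
\end{equation}
Then $\xi(x,t)=\omega_t(e^{ipx})$ has covariance (\ref{cov}). The chain $(\omega_t)$ is reversible. We call $T$ its transition operator, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2$ of its invariant law. The translation $\tau_x$ replaces $\omega$ by $\omega(e^{ipx}\,\cdot)$. For a function $f$ of $\omega$ we write $f(x,t)=f(\tau_x\omega_t)$.

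We use Wiener chaos and the Malliavin derivative $D_\theta$ as in \cite{N06}. A function in the $j$-th chaos has a kernel depending on $\theta_1,\dots,\theta_j$. Set $P=\sum p_i$, $E=\sum\gamma_i$ and $\bar E=E\wedge1$. Then $\tau_x$ multiplies the kernel by $e^{iPx}$, and $T$ multiplies it by $e^{-E}$. For any such multiplier,
\begin{equation}\label{comm}
D_\theta\,\phi(P,E)f=\phi(P+p,E+\gamma)\,D_\theta f .
\end{equation}
On $\R_+$, $\sinh$ is superadditive, and $|\sin|$ is subadditive. So (\ref{cone}) gives $\sinh(E/2)\ge s:=|\sin(P/2)|$, whence $e^E\ge(s+\sqrt{1+s^2})^2\ge1+2s$. Therefore
\begin{equation}\label{cone2}
e^E\ge\cos P+|\sin P|,\qquad |e^{iP}-1|\lesssim\bar E .
\end{equation}

Let $f^{\ge j}$ be the projection of $f$ on the chaoses of order at least $j$, and
$$\tn f_j=\sum_{i=0}^j\ \operatorname*{ess\,sup}_{\theta_1,\dots,\theta_i}\|D_{\theta_1}\cdots D_{\theta_i}f\| .$$

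\begin{lemma}\label{lem:low}
For $j\in\{1,2\}$ and any nonincreasing $\phi\ge0$,
$$\langle f^{\ge j},\phi(E)f^{\ge j}\rangle\le\tn f_j^2\int\phi(\gamma_1+\dots+\gamma_j)\,dm^{\otimes j}.$$
\end{lemma}

\begin{proof}
Let $f_i$ be the kernel of order $i\ge j$. Its contribution to the left side is at most $i!\int|f_i|^2\phi(\gamma_1+\dots+\gamma_j)\,dm^{\otimes i}$. The component of order $i-j$ of $D_{\theta_1}\cdots D_{\theta_j}f$ has squared norm at least $i!\,\|f_i(\theta_1,\dots,\theta_j,\cdot)\|^2_{L^2(m^{\otimes(i-j)})}$. Sum over $i$.
\end{proof}

We will mostly take $\phi(E)=1/(\eps+\bar E)$. The corresponding integrals are
$$J(\eps)=\int\frac{dm}{\eps+\gamma\wedge1},\qquad I(\eps)=\iint\frac{dm\,dm'}{\eps+(\gamma+\gamma')\wedge1}.$$
Note that $\sum_tC(0,t)<\infty$ if and only if $J(0)<\infty$.

\subsection{The resolvent}

The environment seen from the path, $\tilde\omega_t=\tau_{X_t}\omega_t$, is a Markov chain. With $V(\omega)=F(\omega(1))$, its transition operator is
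$$\PP=A+VB,\qquad A=\cos P\,e^{-E},\qquad B=i\sin P\,e^{-E}.$$
For $\lambda\in[1/2,1]$ set $\eps=1-\lambda$ and
$$R_\lambda=B(1-\lambda A)^{-1},\qquad K_\lambda=\lambda VR_\lambda ,$$
with the convention that $R_1$ vanishes on constants. We have
\begin{equation}\label{fact}
1-\lambda\PP=(1-K_\lambda)(1-\lambda A),\qquad 1-\lambda\cos P\,e^{-E}\ \ge\ c(\eps+\bar E).
\end{equation}

\begin{lemma}\label{lem:key}
We have $\|K_\lambda\|\le\kappa$. As $\lambda\to1$, $K_\lambda\to K_1$ and $K_\lambda^*\to K_1^*$ strongly. The operators $(1-K_\lambda)^{-1}$ and $(1-K_\lambda^*)^{-1}$ are bounded for $\tn\cdot_3$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
By (\ref{cone2}), the multiplier of $R_\lambda$ has modulus at most $1$. It converges pointwise as $\lambda\to1$. This gives the first two claims.

The shifted multipliers produced by (\ref{comm}) are also bounded by $1$. Since $D_\theta V=F'(\omega(1))$, the Leibniz rule gives, for $j\le3$,
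$$\operatorname{ess\,sup}\|D^j(K_\lambda f)\|\le\kappa\operatorname{ess\,sup}\|D^jf\|+C\tn f_{j-1}.$$
The same holds for $K_\lambda^*$. So both operators are strict contractions for the equivalent norm $\sum_{j\le3}\eta^j\operatorname{ess\,sup}\|D^jf\|$, if $\eta$ is small.
\end{proof}

Let us define the dressed drift and the candidate invariant density:
$$W_\lambda=(1-K_\lambda)^{-1}V,\qquad\rho=(1-K_1^*)^{-1}1 .$$
Both have bounded $\tn\cdot_3$ norm, and $W_\lambda\to W_1$ in $L^2$.

\begin{lemma}\label{lem:rho}
The function $\rho$ is an a.s.\ positive probability density. Under $\P^\rho:=\rho(\omega_0)\,\P$, the chain $(\tilde\omega_t)$ is stationary and ergodic.
\end{lemma}

\begin{proof}
By (\ref{fact}), $\eps(1-\lambda\PP^*)^{-1}1=(1-K_\lambda^*)^{-1}1$. These are probability densities and they converge to $\rho$. Moreover $(1-\PP^*)\rho=(1-A)1=0$.

The operator $A$ is a symmetric Markov operator which fixes only the constants. Since $\rho=\PP^*\rho\ge(1-\kappa)A\rho$, the set $\{\rho=0\}$ is invariant for $A$, hence negligible. Finally, if $f$ is bounded and $\PP f=f$, then $(1-A)f=0$ by (\ref{fact}), so $f$ is constant.
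\end{proof}

We will often use two consequences. First, $\P^\rho(\mathcal A)\le\|\rho\|\,\P(\mathcal A)^{1/2}$ for any event $\mathcal A$. Second, $\P$ and $\P^\rho$ are equivalent, so they give the same convergence in probability. A path started elsewhere has its own measure $\P^\rho$, obtained by translation.

\section{Harmonic coordinates}\label{sec:harm}

\subsection{The martingale and its linear part}

For $\lambda<1$, the \emph{corrector} is the bounded function
$$\chi=\chi_\lambda=\sum_{s\ge0}\lambda^s\PP^sV=(1-\lambda A)^{-1}W_\lambda .$$
The law of the network is symmetric under $x\mapsto-x$. Hence $\E\chi=0$, and $\E W_\lambda=0$ for all $\lambda\le1$. As $\chi=V+\lambda\PP\chi$, the process
\begin{equation}\label{mart}
M_t=X_t+\lambda\chi(X_t,t)-\lambda\chi(0,0)-\eps\sum_{s<t}\chi(X_s,s)
\end{equation}
is a martingale. If $X^x$ is a path started from $x$ at time $0$, summation by parts gives
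$$x+\lambda\chi(x,0)=\eps\sum_{s\ge0}\lambda^s\,\E[X^x_s\mid\omega_0].$$
Since paths do not cross,
\begin{equation}\label{mono}
x\mapsto x+\lambda\chi(x,t)\quad\text{is nondecreasing on $2\Z$ and on $2\Z+1$.}
\end{equation}
In particular $G_\lambda:=1+\lambda B\chi=1+\lambda R_\lambda W_\lambda$ is nonnegative. It has mean $1$ and converges in $L^2$ to $G:=1+R_1W_1$.

Let $k_\lambda(\theta)=\E D_\theta W_\lambda$, which is bounded uniformly in $\lambda$. We split the corrector as
$$\chi=\chi^1+u,\qquad\chi^1=\omega(g_\lambda),\quad g_\lambda=\frac{k_\lambda}{1-\lambda\cos p\,e^{-\gamma}},\qquad u=\chi^{\ge2}.$$

\begin{lemma}\label{lem:mob}
Let $\mu=\E[\rho\,F'(\omega(1))\,G]$. Then $\mu>0$, and $k_\lambda(\theta)\to\mu$ as $\lambda\to1$ and $\gamma\to0$, uniformly outside an $m$-null set.
\end{lemma}

\begin{proof}
Positivity follows from $\rho>0$, $F'>0$, $G\ge0$ and $\E G=1$. Differentiating $W_\lambda=V+K_\lambda W_\lambda$ and using (\ref{comm}), we get
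$$D_\theta W_\lambda=F'(\omega(1))G_\lambda+\lambda VR'D_\theta W_\lambda+\lambda\beta\,k_\lambda(\theta)V .$$
Here $R'$ is the shifted multiplier restricted to the chaoses of positive order, and $\beta$ is its value on constants, so $|\beta|\le1$. When $\gamma\to0$ we have $p\to0$ by (\ref{cone}). So $\lambda VR'\to K_1$ strongly, with norms at most $\kappa$. Inverting $1-\lambda VR'$ and taking expectations,
$$k_\lambda(\theta)=\mu+\lambda\beta\,k_\lambda(\theta)\langle\rho,V\rangle+o(1).$$
It remains to note that $\langle\rho,V\rangle=\E W_1=0$.
\end{proof}

The part of $M$ that is linear in the noise is
$$N_t=\sum_{s=1}^tw_s(e^{ipX_s}b_\lambda),\qquad b_\lambda=\lambda\sqrt{1-e^{-2\gamma}}\,g_\lambda .$$
Since $X_s$ is determined before $w_s$ is revealed, $N$ is a martingale with Gaussian increments.

\begin{proposition}\label{prop:en}
Uniformly in $\lambda<1$,
$$\E^\rho\big[\eps\chi(0,0)^2+M_1^2\big]\lesssim J(\eps),\qquad\E^\rho\big[(M_1-N_1)^2\big]\lesssim I(\eps).$$
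\end{proposition}

\begin{proof}
Suppose that $(1-\lambda\PP)f=\varphi$, with $f$ and $\varphi$ square integrable under $\P^\rho$. Put $d^f=\lambda(f(\tilde\omega_1)-\PP f(\tilde\omega_0))$. By stationarity, $\E^\rho(d^f)^2=\lambda^2\E^\rho f^2-\E^\rho(f-\varphi)^2$. Hence
\begin{equation}\label{en}
\eps\,\E^\rho f^2+\E^\rho(d^f)^2\le2\langle\rho\varphi,f\rangle .
\end{equation}

Take first $f=\chi$ and $\varphi=V$. We have $\chi=(1-\lambda A)^{-1}W_\lambda^{\ge1}$. By the Cauchy--Schwarz inequality, (\ref{fact}) and Lemma \ref{lem:low}, the right side of (\ref{en}) is at most $C\tn{\rho V}_1\tn{W_\lambda}_1J(\eps)$. As $M_1=X_1-V+d^\chi$, the first bound follows.

Take next $f=u$. Then
$$\varphi=V-\omega(k_\lambda)+\lambda VB\chi^1,$$
and $B\chi^1=R_\lambda\omega(k_\lambda)$ belongs to the first chaos and has a bounded kernel. Recall the bound $\|\omega(h)f\|\le C\|h\|_{\mathfrak h}\tn f_1$. With the Leibniz rule it gives $\tn{\rho\varphi}_2\lesssim\tn\rho_3$. Since $u=(1-\lambda A)^{-1}W_\lambda^{\ge2}$, only $(\rho\varphi)^{\ge2}$ contributes to (\ref{en}). So Lemma \ref{lem:low} gives $\E^\rho(d^u)^2\lesssim I(\eps)$. Finally, by (\ref{OU}),
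$$M_1-N_1=(X_1-V)(1+\lambda B\chi^1)+d^u .$$
The first term is bounded in $L^2(\P^\rho)$, because $B\chi^1$ is Gaussian with bounded variance.
\end{proof}

\subsection{Maximal estimates}

Let $\EE(f)=\langle f,(1-T)f\rangle$, which is comparable to $\langle f,\bar Ef\rangle$. The next lemma is the classical forward--backward martingale bound \cite{LZ88}.

\begin{lemma}\label{lem:max}
For $f\in L^2$, $\ \E\max_{t\le n}|f(\omega_t)-f(\omega_0)|^2\lesssim n\,\EE(f)$.
\end{lemma}

\begin{proof}
Let $d_s=f(\omega_{s+1})-Tf(\omega_s)$ and $d_s^*=f(\omega_s)-Tf(\omega_{s+1})$. These are forward and backward martingale differences, with variance at most $2\EE(f)$. The difference $d_s-d_s^*$ is the increment of $(f+Tf)(\omega_s)$, so Doob's inequality controls $f+Tf$. For $f-Tf$, bound the maximum by the sum and use $\|f-Tf\|^2\le\EE(f)$.
\end{proof}

From now on we set $\ell_n=\sqrt{nJ(1/n)}$.

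\begin{lemma}\label{lem:apriori}
We have $\E^\rho X_n^2\lesssim\ell_n^2$ and, for $L\ge1$, $\ \P^\rho(\max_{t\le Hn}|X_t|>L\ell_n)\lesssim1/L$.
\end{lemma}

\begin{proof}
Take $\eps=1/n$. The first bound follows from (\ref{mart}) and Proposition \ref{prop:en}. With Doob's inequality, they also show that $U=\max_{t\le Hn}|X_t+\lambda\chi(X_t,t)|$ satisfies $\E^\rho U^2\lesssim\ell_n^2$.

Let $x=\lfloor L\ell_n\rfloor+1$. If the path visits $\pm x$ before time $Hn$, then $U\ge x/2$ or $\max_{t\le Hn}|\chi(\pm x,t)|\ge x/2$. By Lemma \ref{lem:low}, $\|\chi\|^2+n\EE(\chi)\lesssim\ell_n^2$. So by Lemma \ref{lem:max} the second event has $\P$-probability $O(L^{-2})$, and $\P^\rho$-probability $O(L^{-1})$.
\end{proof}

\section{Convergence to the Brownian web}\label{sec:BW}

In this section $J(0)<\infty$ and $C(x,0)\to0$.

\subsection{An exact harmonic function}

By Lemma \ref{lem:low}, the part of $\EE(\chi_\lambda)$ carried by $\{E\le\eta\}$ is at most $C\int_{\gamma\le\eta}\gamma^{-1}dm$, uniformly in $\lambda$. On $\{E>\eta\}$, $\chi_\lambda$ converges in $L^2$. Hence $\EE(\chi_\lambda-\chi_{\lambda'})\to0$ as $\lambda,\lambda'\to1$. Also $\eps\chi_\lambda\to0$ in $L^2$. By (\ref{cone2}), $\|\tau_xf-f\|^2\lesssim|x|\,\EE(f)$. So the limit
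$$\psi(x,t)=x+\lim_{\lambda\to1}\big(\chi_\lambda(x,t)-\chi_\lambda(0,0)\big)$$
exists in $L^2$, and it is monotone in the sense of (\ref{mono}).

The increments of (\ref{mart}) are bounded in $L^2(\P^\rho)$ and converge in probability to those of $\psi(X_t,t)$. So $\psi(X_t,t)$ is a martingale, and its increments are stationary, ergodic and square integrable under $\P^\rho$. Let $\sigma^2$ be their variance. Given the past and the step $X_{t+1}-X_t$, the increment has mean $(X_{t+1}-X_t-V(\tilde\omega_t))\,G(\tilde\omega_t)$. Thus
\begin{equation}\label{own}
\sigma^2\ge(1-\kappa^2)\,\E^\rho G^2>0 .
\end{equation}

\begin{lemma}\label{lem:sub}
For every $L$, $\ n^{-1/2}\max_{|x|\le L\sqrt n,\,|t|\le Ln}|\psi(x,t)-x|\to0$ in probability.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat one $x=O(\sqrt n)$ at a time. Given $\eta>0$, fix $\lambda'$ such that $\EE(\chi_\lambda-\chi_{\lambda'})\le\eta$ for all $\lambda\ge\lambda'$. The function $\chi_{\lambda'}$ is bounded. By Lemma \ref{lem:max} and the bound on translations above, the remainder has a maximum over $t$ with second moment at most $C\eta(|x|+Ln)$.
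\end{proof}

The martingale invariance principle and Lemma \ref{lem:sub} show that $X_{nt}/(\sigma\sqrt n)$ converges to a Brownian motion.

\subsection{Several paths}

Let $X^1,\dots,X^d$ be walks in the same field which use independent arrows, so that they do not coalesce. Their starting points converge after scaling.

\begin{proposition}\label{prop:ind}
The scaled walks converge to independent Brownian motions.
\end{proposition}

\begin{proof}
Each martingale $\psi(X^j_t,t)$ satisfies the Lindeberg condition, and its bracket is asymptotically linear by the ergodic theorem. We must show that the cross brackets are $o(n)$. Consider $X^1$ and $X^2$.

We first check that, for fixed $L$, they spend time $o(n)$ within distance $L$ of each other. The two steps are conditionally independent. As in (\ref{own}), the conditional variance of the increment of $\psi(X^1_t,t)-\psi(X^2_t,t)$ is therefore at least $(1-\kappa^2)G(X^1_t,t)^2$. By the ergodic theorem, any subsequential limit of $(X^1-X^2)/\sqrt n$ is a continuous martingale $Z$ with $d\langle Z\rangle\ge c\,dt$. The zero set of $Z$ is then Lebesgue negligible, which proves the claim.

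The increment of $\psi(X_t,t)$ is a function of $\tilde\omega_t$, of the step, and of the translated noise $\tilde w=w_{t+1}(e^{ipX_t}\cdot)$. Approximate it in $L^2(\P^\rho)$, within $\eta$, by a bounded martingale difference that depends on $\tilde w$ only through a uniformly Lipschitz function of $\tilde w(h_1),\dots,\tilde w(h_q)$. By the Cauchy--Schwarz inequality and the ergodic theorem for each walk, this changes the cross bracket by $O(\eta n)$.

By Gaussian interpolation, the conditional covariance of the two approximate increments is at most
$$C_\eta\max_{i,j\le q}\Big|\int e^{ipy}\,\overline{h_i}\,h_j\,dm\Big|,\qquad y=X^1_t-X^2_t .$$
The Fourier coefficients $C(y,0)$ of $m$ tend to $0$. So do those of any measure absolutely continuous with respect to $m$. With the previous paragraph, the approximate cross bracket is $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BW}$(i)$]
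Coalescing paths are obtained from independent walks by letting, at each meeting, the walk with the larger index follow the other one. By parity, two walks cannot change order without meeting. Two independent Brownian motions change order immediately after they meet. So Proposition \ref{prop:ind} shows that finitely many paths converge to coalescing Brownian motions, jointly with their coalescence times. The same holds for dual paths, which have the same law.

It remains to check the wedge condition of Theorem \ref{th:crit}. Suppose that a limit path is outside the closure of a wedge at one time and inside the wedge at a later time. The two dual paths converge together with their coalescence time. So for large $n$ a discrete path enters the corresponding discrete wedge from outside. This is impossible, since primal and dual paths do not cross.
\end{proof}

\section{Non-summable correlations}\label{sec:LR}

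In this section $J(0)=\infty$. We take $\eps=1/n$ and write $\ell=\ell_n$, $r=r_n$. Since $I(\eps)\le m(\gamma\le\eta)J(\eps)+C/\eta$ for every $\eta\le1$, we have $I(\eps)=o(J(\eps))$. Summing the covariances gives $v_n\asymp\ell_n^2\gg n$.

\subsection{A single path}

Let $(\omega'_t)_{t\ge0}$ solve (\ref{OU}) with $\omega'_0=\omega_0$ and with $w_t$ replaced by $w_t(e^{ipX_t}\cdot)$. These translated noises are again independent isonormal processes. So $(\omega'_t)$ has the law of $(\omega_t)$.

\begin{proposition}\label{prop:one}
For any sequence $t=t_n\le Hn$, $\ \ell^{-1}\big(X_t-\mu\sum_{s<t}\omega'_s(1)\big)\to0$ in probability.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori} we may work on the event $\mathcal B=\{\max_{s\le Hn}|X_s|\le L\ell\}$, for a fixed $L$. We claim that
\begin{equation}\label{repl}
\max_{s\le Hn}\E\big[|\chi(X_s,s)-\chi^1(\omega'_s)|;\mathcal B\big]=o(\ell).
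\end{equation}
By (\ref{cone2}), Lemma \ref{lem:low} and dominated convergence,
$$\|\tau_y\chi-\chi\|^2\lesssim\int\min\big(y^2,(\gamma\wedge1)^{-2}\big)dm=o(y^2).$$
Apply this on a grid of mesh $\eta\ell$ in each parity class, use (\ref{mono}), and let $\eta\to0$. We obtain $\E\max_{|x|\le L\ell}|\chi(x,s)-\chi(0,s)|=o(\ell)$. Next, $\|u\|^2\lesssim nI(\eps)=o(\ell^2)$. Finally,
$$\chi^1(\omega_s)-\chi^1(\omega'_s)=\sum_{j=1}^sw_j\Big((1-e^{ipX_j})\,e^{-\gamma(s-j)}\sqrt{1-e^{-2\gamma}}\,g_\lambda\Big).$$
Stopped when $|X|$ exceeds $L\ell$, this martingale sum has variance at most $C\int\min(L^2\ell^2,(\gamma\wedge1)^{-2})\,dm=o(\ell^2)$. This proves (\ref{repl}).

By Proposition \ref{prop:en}, $M_t-N_t=o(\ell)$ in probability. The increments of $N$ are $\lambda(\chi^1(\omega'_{s+1})-T\chi^1(\omega'_s))$. So (\ref{mart}) and (\ref{repl}) give, up to $o(\ell)$ in probability,
$$X_t\approx N_t-\lambda\chi^1(\omega'_t)+\lambda\chi^1(\omega'_0)+\eps\sum_{s<t}\chi^1(\omega'_s)=\sum_{s<t}\omega'_s\big((1-\lambda e^{-\gamma})g_\lambda\big).$$
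The kernel $h_\lambda=(1-\lambda e^{-\gamma})g_\lambda$ is bounded. It tends to $\mu$ as $\lambda\to1$ and $\gamma\to0$, by Lemma \ref{lem:mob} and because $1-\cos p\lesssim\gamma^2$. Since $J(0)=\infty$,
$$\mathrm{Var}\sum_{s<t}\omega'_s(h_\lambda-\mu)\lesssim n\int\frac{|h_\lambda-\mu|^2}{\eps+\gamma\wedge1}\,dm=o(\ell^2).\qedhere$$
\end{proof}

Theorem \ref{th:BW}$(ii)$ follows at once. Under (\ref{LR}) with $a<1$ we have $v_n\sim cn^{2-a}$, so the Gaussian sums converge to fractional Brownian motion. Proposition \ref{prop:one} transfers this to the finite-dimensional laws of $X$. Tightness follows from Kolmogorov's criterion, since $X$ has stationary increments under $\P^\rho$ and $\E^\rho X_t^2\lesssim t^{2-a}$. This proves Theorem \ref{th:K}$(i)$.

\subsection{The distance between two paths}

We now assume (\ref{LR}). Then $m(\gamma\le\eta)\lesssim\eta^a$. Hence $\ell\asymp n^{1-a/2}$ for $a<1$, and $\ell\asymp r$ for $a=1$. Moreover $I(\eps)$ is $O(\eps^{2a-1})$, $O(\log\frac1\eps)$ or $O(1)$ according as $a<\frac12$, $a=\frac12$ or $a>\frac12$. The errors will be measured by
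$$e_n=\frac\ell r\cdot\frac{nI(1/r)}{r^2}+\frac{nI(1/n)}{r^2}.$$
For $a<1$ we have $n\asymp r^{1+a}$ and $\ell/r\asymp r^{a(1-a)/2}$. If $a<\frac12$, the two terms of $e_n$ are $O(r^{-a(1+a)/2})$ and $O(r^{-2a^2})$. If $\frac12\le a<1$, both are $O(r^{-(1-a)(1-a/2)}\log r)$. If $a=1$, then $e_n=O(1/\log n)$.

Set $\delta=\delta_n=n^{-c_0}$ if $a<1$, with $c_0>0$ small enough, and $\delta_n=(\log n)^{-1/8}$ if $a=1$. Then $e_n\lesssim\delta^8$. Let $\mathcal A_n$ be the event that the following hold for all $t\le Hn$:
\begin{itemize}
\item[(a)] $|X_t|\le\ell/\delta$;
\item[(b)] $|M_t-N_t|\le\delta r$;
\item[(c)] $|\chi(x,t)-\chi(x',t)|\le C\delta(r+|x-x'|)$ whenever $|x|,|x'|\le2\ell/\delta$ and $x-x'$ is even.
\end{itemize}

\begin{proposition}\label{prop:good}
$\P^\rho(\mathcal A_n^c)\lesssim\delta_n$.
\end{proposition}

\begin{proof}
Item (a) is Lemma \ref{lem:apriori}. Item (b) fails with probability $O(\delta^{-2}e_n)$, by Proposition \ref{prop:en} and Doob's inequality.

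For (c), let $y$ be an even integer in $[\delta r,\delta r+2]$. Cover the window by a grid of mesh $y$ in each parity class; this takes $O(\ell/(\delta^2r))$ points. By (\ref{mono}), it is enough to have $|\chi(x+y,t)-\chi(x,t)|\le\delta y$ for all grid points $x$ and all $t\le Hn$.

The Gaussian variable $\tau_y\chi^1-\chi^1$ has variance $O(y^{2-a}\log y)$. This is smaller than $(\delta y)^2$ by a power of $n$, so a union bound handles the linear part.

For $f=\tau_yu-u$, (\ref{cone2}) gives $|e^{iPy}-1|^2/\bar E^2\lesssim\min(y^2,\bar E^{-2})$. By Lemma \ref{lem:low}, $\|f\|^2\lesssim yI(1/y)$ and $\EE(f)\lesssim I(1/y)$. So Lemma \ref{lem:max} yields $\E\max_{t\le Hn}f(\omega_t)^2\lesssim nI(1/r)$. By a union bound, (c) fails with $\P$-probability $O(\delta^{-6}e_n)=O(\delta^2)$, hence with $\P^\rho$-probability $O(\delta)$.
\end{proof}

Let $X'$ be a second path, with martingales $M'$ and $N'$. Put $Z=X'-X$ and $\bar N=N'-N$. Suppose that $\mathcal A_n$ holds for $X$ and that (b) holds for $X'$. Subtracting the two identities (\ref{mart}), we get for $s\le t\le Hn$, as long as $|Z|\le\ell/\delta$,
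\begin{equation}\label{approx}
\big|Z_t-Z_s-(\bar N_t-\bar N_s)\big|\lesssim\delta\Big(r+\max_{[s,t]}|Z|\Big).
\end{equation}
Given everything that precedes $w_t$, the increment $\bar N_t-\bar N_{t-1}$ is a centered Gaussian variable with variance $S_n(Z_t)$, where
$$S_n(y)=2\int(1-\cos py)\,|b_\lambda|^2\,dm .$$

\begin{lemma}\label{lem:S}
Let $S(y)=2\sum_{t\in\Z}(C(0,t)-C(y,t))$. As $y\to\infty$, $S(y)\sim c_ay^{1-a}$ if $a<1$, and $S(y)\sim4c_*\log y$ if $a=1$. Moreover $S_n\lesssim S$, and $S_n(y)\sim\mu^2S(y)$ when $y\to\infty$ and $y/n\to0$.
\end{lemma}

\begin{proof}
The terms with $|t|\le Ly$ are evaluated by (\ref{LR}) and Riemann sums. Since $1-\cos py\lesssim\gamma^2y^2$, the other terms contribute at most $Cy^2\sum_{t>Ly}t^{-2-a}\lesssim L^{-1-a}y^{1-a}$. This gives the asymptotics of $S$.

Next, $S(y)=2\int(1-\cos py)\coth(\gamma/2)\,dm$. The ratio of the integrands of $S_n$ and $S$ is
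$$\frac{\lambda^2|k_\lambda|^2(1-e^{-\gamma})^2}{(1-\lambda\cos p\,e^{-\gamma})^2}.$$
It is bounded, and by Lemma \ref{lem:mob} it tends to $\mu^2$ when $\eps\ll\gamma\ll1$. The modes $\gamma\ge\eta$ contribute $O_\eta(1)$ to $S(y)$. The modes $\gamma\le L\eps$ contribute $O(y^2(L\eps)^{1+a})$. Both contributions are $o(S(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K}$(ii)$]
The path $X^j$ starts at a fixed displacement from $X$. So under $\P^\rho$ its initial environment has a density of $L^2$ norm $\|\rho\|$. By Proposition \ref{prop:good} and Lemma \ref{lem:rho}, (b) holds for each $X^j$ with probability tending to $1$.

Stop when some $|X^j-X|$ exceeds $Lr$. By (\ref{approx}), $(X^j-X)/r$ is then, up to a uniform error $o(1)$, its initial value plus a martingale. By Lemma \ref{lem:S}, this martingale has conditionally Gaussian increments with variance $O(1/n)$. So the family is tight, and its limit points $(Y^j)$ are continuous martingales whose brackets are the limits of the discrete ones.

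By Lemma \ref{lem:S} and the choice of $r_n$, $\,nS_n(yr)/r^2\to|y|^{1-a}$ locally uniformly in $y\neq0$. This gives (\ref{kr}) on $\{Y^i\ne Y^j\}$. The bracket of a continuous martingale does not charge its zero set, so (\ref{kr}) holds everywhere. Since paths do not cross, $Y^i-Y^j$ is a martingale of constant sign. It therefore stays at $0$ once it gets there. The limit is the stopped Kraichnan system, and we let $L\to\infty$.
\end{proof}

\section{Coalescence times and Hack's law}\label{sec:coal}

In this section (\ref{LR}) holds with $a<1$. Let $X'\ge X$ start at time $0$, with $Z_0=X'_0-X_0\sim r_n$. Theorem \ref{th:K} does not exclude that the two paths stay close for a long time without meeting. We rule this out by applying (\ref{approx}) at all smaller scales.

\begin{proposition}\label{prop:near}
For every $\zeta>0$,
$$\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \P\big(\#\{t\le Hn:\ 0<Z_t\le\eta r_n\}>\zeta n\big)=0 .$$
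\end{proposition}

\begin{proof}
Fix a large $k_0$. When $0<Z_t\le2k_0$, the paths coalesce within $k_0$ steps with conditional probability at least $((1-\kappa)/2)^{2k_0}$. So the expected number of such times is bounded in $n$.

Let $k\in[k_0,\eta r_n]$ be a power of $2$. For a small $b>0$, set
$$n'=\min\big(n,\lfloor k^{(1+a)(1+b)}\rfloor\big),\qquad r'=r_{n'},\qquad\delta'=\delta_{n'} .$$
If $b$ and $\eta$ are small and $k_0$ is large, then
$$\delta'r'\le k^{1-b},\qquad\delta'\le k^{-c},\qquad r'\ge4k,\qquad k/r'\lesssim k^{-b}+k/r_n .$$
Cut $[0,Hn]$ into blocks of length $n'$, and use $\eps=1/n'$ in each of them. Call a block \emph{bad} if the translate of $\mathcal A_{n'}$ to that block fails for $X$ or for $X'$. Each of these two failures concerns one path, and Proposition \ref{prop:good} bounds its probability under the stationary law of that path. Summed over $k$, the expected length of the corresponding bad blocks is $O(nk_0^{-c})$. By Lemma \ref{lem:rho}, the total length of the bad blocks is thus at most $\zeta n/2$ with $\P$-probability close to $1$, if $k_0$ is large.

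In a given block, let $s$ be the first time at which $Z\in[k,2k]$, and put $\tilde Z_t=Z_s+\bar N_t-\bar N_s$. Let $\tau$ be the first later time at which $Z>r'$, or $|\tilde Z-Z|>k/4$, or the block ends. In a good block, (\ref{approx}) shows that $|\tilde Z-Z|\le k/4$ up to and including time $\tau$.

Before $\tau$ we have $\tilde Z\ge-k/4$. The increments of $\tilde Z$ up to $\tau$ are Gaussian with variance $O((r')^{1-a})$, so the largest one has mean $O(k)$. Hence $\E\tilde Z_\tau^-\lesssim k$. By optional stopping, $\P(\tilde Z_\tau\ge r'/2)\lesssim k/r'$. So the probability that the block is good and that $\tau$ precedes its end is $O(k/r')$.

Let $f$ be the $C^1$ convex function that vanishes on $[4k,\infty)$ and has $f''=\ind_{[0,4k]}$. Then $\E f(\tilde Z_\tau)\lesssim k^2$. By Lemma \ref{lem:S}, each time $t<\tau$ with $Z_t\in[k,2k]$ contributes at least $ck^{1-a}$ to the compensator of $f(\tilde Z)$. The expected number of these times is therefore $O(k^{1+a})$, which is $O(n'k/r')$.

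Altogether, the expected time that $Z$ spends in $[k,2k]$ during good blocks is $O(nk/r')$. Summing over $k$ gives $O(n(k_0^{-b}+\eta))$. Let $n\to\infty$, then $\eta\to0$, then $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hack}]
By Theorem \ref{th:K}, $Z_{nt}/r_n$ converges to $Z^*$ absorbed at $0$. Along a subsequence, realize this convergence almost surely, and let $T_n$ be the coalescence time. Uniform convergence gives $\liminf T_n/n\ge T^*$. If $T_n/n>T^*+2\zeta$ and $n$ is large, then $0<Z\le\eta r_n$ during more than $\zeta n$ steps. So $T_n/n\to T^*$ in probability, by Proposition \ref{prop:near}. It follows that $(nr_n)^{-1}\sum_tZ_t\to\int_0^{T^*}Z^*_t\,dt$ in probability too.

The catchment of width $r$ consists of the vertices lying between the two dual paths started at time $0$ from the two sides of $[0,r]$. Its length is their coalescence time, up to $1$. Its number of vertices at each depth is half their distance. Since the dual network has the law of the primal one, it remains to choose $n\sim r^{1+a}/(\mu^2c_a)$, so that $r_n\sim r$.
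\end{proof}

\end{document}
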